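\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\Fq{\mathbb{F}_q}
\def\Qp{\mathbb{Q}_p}
\def\OK{\mathcal{O}_K}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cZ{\mathcal{Z}}
\def\fm{\mathfrak{m}}
\def\rhobar{\overline{\rho}}
\def\x{^{\times}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
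\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ddbra}[1]{[\![#1]\!]}
\newcommand{\dbra}[1]{(\!(#1)\!)}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{A short proof of the rank formula for the multivariable $(\varphi,\OK\x)$-modules of mod $p$ representations of $\GL_2(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K$ be the unramified extension of $\Qp$ of degree $f$. For admissible smooth mod $p$ representations $\pi$ of $\GL_2(K)$ with certain multiplicity-one properties, Yitong Wang proved that $D_A(\pi)$ is \'etale of rank $2^f$ by constructing an explicit basis. We give a short proof that constructs no basis and allows any multiplicity. We also show that $D_A(\pi)$ is \'etale for every $\pi$ in the category $\cC$ of Breuil--Herzig--Hu--Morra--Schraen.
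\end{abstract}

\tableofcontents

\section{Introduction}

Let $p>3$ be a prime. For $\GL_2(\Qp)$, the mod $p$ Langlands correspondence is realized by Colmez's functor to $(\varphi,\Gamma)$-modules (\cite{Col10}). For a nontrivial unramified extension $K$ of $\Qp$ no such correspondence is available, and one studies instead the representations of $\GL_2(K)$ in the mod $p$ cohomology of Shimura curves. One of the main tools is the functor $D_A$ of Breuil--Herzig--Hu--Morra--Schraen (\cite{BHHMS2}). The rank of $D_A(\pi)$ for generic representations of this kind was found in \cite{BHHMS2}, \cite{BHHMS3} and \cite{Wan24}, each time by a long explicit computation. The purpose of this article is to obtain it without such a computation.

\medskip

We first recall the objects involved. Let $K/\Qp$ be unramified of degree $f\geq1$, with ring of integers $\OK$ and residue field $\Fq$. Let $\FF$ be a sufficiently large finite field containing $\Fq$. Put $n(x)=\smat{1&x\\0&1}$ and $N_0=n(\OK)$. Then $\FF\ddbra{N_0}$ is the power series ring in the variables $Y_j=\sum_{a\in\Fq\x}a^{-p^j}n([a])$, $0\leq j\leq f-1$. The ring $A$ is obtained from it by inverting the $Y_j$ and completing for the total degree. Multiplication by $p$ and by units on $\OK$ induces an endomorphism $\varphi$ of $A$ and an action of $\OK\x$.

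Let $I$, $I_1$ and $K_1$ be the upper Iwahori subgroup, the upper pro-$p$ Iwahori subgroup and the first congruence subgroup of $\GL_2(\OK)$. Let $\cZ$ be the centre of $I_1$ and $\fm$ the maximal ideal of $\Lambda=\FF\ddbra{I_1/\cZ}$. If $\pi$ is an admissible smooth representation of $\GL_2(K)$ over $\FF$ with a central character, we give its dual $\pi^\vee$ the $\fm$-adic filtration, and $D_A(\pi)$ is the completion of $A\otimes_{\FF\ddbra{N_0}}\pi^\vee$. It carries a semilinear action of $\OK\x$, and the transpose of $\smat{p&0\\0&1}$ gives an $A$-linear map
\begin{equation}\label{eq:beta}
\beta:D_A(\pi)\longrightarrow A\otimes_{\varphi,A}D_A(\pi).
\end{equation}
One says that $\pi$ is in $\cC$ if $\gr D_A(\pi)$ is finitely generated over $\gr A$. In that case $D_A(\pi)$ is finite free, and it is an \'etale $(\varphi,\OK\x)$-module if $\beta$ is bijective. Details are recalled in \S\ref{sec:DA}.

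\medskip

Let $\rhobar:\Gal(\overline K/K)\to\GL_2(\FF)$ be a continuous representation whose restriction to inertia is a twist of
\begin{equation}\label{eq:generic}
\begin{pmatrix}\omega_f^{\sum_j(r_j+1)p^j}&*\\0&1\end{pmatrix},\qquad 2f+1\leq r_j\leq p-3-2f\quad(0\leq j\leq f-1),
\end{equation}
where $\omega_f$ is the fundamental character of level $f$. The extension may or may not be split. Let $D_0(\rhobar)$ be the representation of $\GL_2(\Fq)$ attached to $\rhobar$ in \cite[\S13]{BP12}. We consider an admissible smooth representation $\pi$ of $\GL_2(K)$ over $\FF$ with a central character such that, for some integer $m\geq1$:
\begin{enumerate}
\item $\pi^{K_1}\cong D_0(\rhobar)^{\oplus m}$ as representations of $\GL_2(\OK)$;
\item each character of $I$ that occurs in $\pi^{I_1}$ has multiplicity $m$ in $\pi[\fm^3]$.
\end{enumerate}
Under suitable global hypotheses, these conditions hold in the cohomology of Shimura curves (see \cite{BHHMS1}, \cite{HW22}).

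\begin{theorem}[\S\ref{sec:DA}]\label{thm:main}
For $\rhobar$ and $\pi$ as above, $\pi$ belongs to $\cC$, the map $\beta$ is bijective, and
\[\rank_AD_A(\pi)=2^fm.\]
\end{theorem}

The case $m=1$ is \cite[Thm.~1.1]{Wan24}, where it is also assumed that $r_0\geq4$ if $f=1$. Membership in $\cC$ and the upper bound on the rank are due to \cite[\S3.3.2]{BHHMS2}, and we include their short proof. For semisimple $\rhobar$, see \cite{BHHMS2} and \cite[Thm.~3.1.3]{BHHMS3}. In the non-semisimple case, Wang constructs $2^f$ projective systems in $\pi$ by a recursion that requires the exact relations among many vectors, and then proves degree estimates and a finiteness condition for them. Bertoletti (\cite{Ber26}) extends this construction to $m\geq1$ when the diagram of $\pi$ is a sum of copies of one diagram. We know of no other proof under (i) and (ii) alone. The rank can also be read off from the description of $\gr\pi^\vee$ in \cite{BHHMS4}, but that description uses a further hypothesis on the groups $\Ext^i_{I/\cZ}(\chi,\pi)$.

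Our proof of the lower bound takes place in the subspace $M\subseteq\pi$ on which all the $Y_j$ act as one operator $X$. A \emph{block} of height $L$ is a free $\FF[X]/(X^L)$-submodule of $M\cap\pi[\fm^L]$. It is enough to find blocks of rank $2^fm$ and of unbounded height.

\medskip

\noindent\textbf{Step 1.} The defining property of $D_0(\rhobar)$ gives a block of rank $2^fm$ and height $2f+1$ (Proposition \ref{prop:seed}).

\medskip

\noindent\textbf{Step 2.} We bound the relations between translates of small vectors, instead of determining them. If $\sum_{\lambda\in\Fq}\smat{p&[\lambda]\\0&1}x_\lambda=0$ with $x_\lambda\in\pi^{K_1}\cap\pi[\fm^{f+1}]$, then $Y_0\cdots Y_{f-1}$ kills every $x_\lambda$ (Proposition \ref{prop:relations}). The proof uses the Jordan--H\"older factors of principal series of $\GL_2(\Fq)$, but no submodule lattices.

\medskip

\noindent\textbf{Step 3.} We apply a Hecke operator to a block of height $L$. By Step 2, which is needed only for the lowest $f+1$ layers of the block, the result contains a block of the same rank and of height $p(L-2f)$ (Proposition \ref{prop:growth}). This exceeds $L$ as soon as $L\geq2f+1$, so we can iterate.

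\medskip

The bijectivity of $\beta$ is a separate matter, and it turns out to need none of the hypotheses above.

\begin{theorem}[\S\ref{sec:DA}]\label{thm:etale}
The map $\beta$ is bijective for every representation in $\cC$.
\end{theorem}

The explicit basis of \cite{Wan24} yields more than the main theorem of that paper, namely the matrices of $\varphi$ and $\OK\x$ and a rank formula for subrepresentations (\cite[Thm.~1.2]{Wan24}). We do not reprove these complements. We use no result of \cite{Wan24}, \cite{Ber26} or \cite{BHHMS4}, and we do not use the semisimple case. The facts that we quote are the definition of $D_0(\rhobar)$, the characters of its $I_1$-invariants, the constituents of principal series, the structure of $\gr\Lambda$, and the formal properties of $D_A$. Each is stated where it is used.

\subsection*{Organization of the article}

Sections \ref{sec:comb} and \ref{sec:ps} collect facts on characters and on induced representations, and \S\ref{sec:degree} draws the consequences of condition (ii). Steps 1, 2 and 3 are carried out in \S\ref{sec:seed}, \S\ref{sec:relations} and \S\ref{sec:blocks}. Both theorems are proved in \S\ref{sec:DA}.

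\subsection*{Notation}

Indices $j$ lie in $\cJ=\ZZ/f\ZZ$. Elements of $\ZZ^f$ are underlined and ordered coordinatewise, and $(e_j)$ is the standard basis. We put $\norm{\un i}=\sum_j|i_j|$, and $\un c=(c,\ldots,c)$ for an integer $c$. We write $\un Y^{\un i}=\prod_jY_j^{i_j}$, and $a^{\un i}=a^{\sum_ji_jp^j}$ for $a\in\Fq\x$. The symbol $\delta_{(\cdot)}$ is $1$ or $0$ according as the condition in the subscript holds or not. We set
\[K_0=\GL_2(\OK),\quad F=\smat{p&0\\0&1},\quad w=\smat{0&1\\1&0},\quad \overline n(x)=\smat{1&0\\x&1},\quad Z_j=\sum_{a\in\Fq\x}a^{-p^j}\,\overline n(p[a]).\]
The $Z_j$ generate the maximal ideal of $\FF\ddbra{\overline n(p\OK)}$. Conjugating by $F$ gives
\begin{equation}\label{eq:YF}
Y_j^pF=FY_{j+1},\qquad Z_jF=FZ_{j-1}^p.
\end{equation}

Characters of $I$ are identified with characters of $H=\{\diag([a],[d]):a,d\in\Fq\x\}$, and ``eigenvector'' always refers to $H$. Let $\alpha^{\un i}$ be the character $\diag([a],[d])\mapsto(a/d)^{\un i}$ and let $\alpha_j=\alpha^{e_j}$, so that $\alpha_j^p=\alpha_{j+1}$. The operators $Y_j$ and $Z_j$ multiply the character of an eigenvector by $\alpha_j$ and $\alpha_j^{-1}$ respectively. Duals carry the contragredient action. As $[-a]=-[a]$, the elements $Y_j$ and $Z_j$ act on a dual by minus their transposes.

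Except in the statement and proof of Theorem \ref{thm:etale}, $\rhobar$ and $\pi$ are as in Theorem \ref{thm:main}. Note that $p\geq4f+4$ by \eqref{eq:generic}.

\section{Combinatorics of characters}\label{sec:comb}

In this section, we list the characters of $\pi^{I_1}$ in convenient coordinates.

Let $W(\rhobar)$ be the set of Serre weights of $\rhobar$ and $J_{\rhobar}\subseteq\cJ$ the subset attached to $\rhobar$ in \cite[\S4]{Bre14}; it equals $\cJ$ exactly when $\rhobar$ is split. Let $\chi_{\un0}$ be the character $\diag([a],[d])\mapsto a^{\un r}\eta(ad)$, where $\eta$ accounts for the twist in \eqref{eq:generic}. For $\un t\in\ZZ^f$ put $\chi_{\un t}=\chi_{\un0}\alpha^{-\un t}$. For $J\subseteq\cJ$ we define a box $P_J=\prod_jP_{J,j}\subseteq\ZZ^f$ by the table
\[
\begin{array}{l|cc}
P_{J,j}&j\notin J_{\rhobar}&j\in J_{\rhobar}\\\hline
j\notin J,\ j+1\notin J&\{0\}&\{-1,0\}\\
j\in J,\ j+1\notin J&\{-1\}&\{-1\}\\
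j\notin J,\ j+1\in J&\{r_j+1\}&\{r_j+1\}\\
j\in J,\ j+1\in J&\{r_j\}&\{r_j,r_j+1\}
\end{array}
\]
and we let $P=\bigcup_JP_J$. The boxes are far apart:
\begin{equation}\label{eq:apart}
\text{if $\un t\in P_J$, $\un t'\in P_{J'}$ and $J\neq J'$, then $|t_j-t'_j|\geq r_j>2f$ for some $j$.}
\end{equation}
By \cite[Lemma~14.1]{BP12} and \cite[Prop.~4.2]{Bre14}, $D_0(\rhobar)^{I_1}$ is multiplicity-free and
\begin{equation}\label{eq:I1}
D_0(\rhobar)^{I_1}\cong\bigoplus_{\un t\in P}\chi_{\un t}.
\end{equation}
In the notation of \cite{Bre14}, the element $\un t\in P_J$ corresponds to the tuple $\lambda$ with $\lambda_j(r_j)=r_j-2t_j+p\delta_{j+1\in J}-\delta_{j\in J}$, for which $e(\lambda)(\un r)=\sum_jt_jp^j$.

Let $\un t^J$ be the largest element of $P_J$. The character $\chi_{\un t^J}$ sends $\diag([a],[a]^{-1})$ to $a^{\un s^J}$, where
\begin{equation}\label{eq:sJ}
s^J_j=r_j-2t^J_j+p\delta_{j+1\in J}-\delta_{j\in J}.
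\end{equation}
This number is one of $r_j$, $r_j+1$, $p-1-r_j$, $p-2-r_j$, $p-3-r_j$. Hence
\begin{equation}\label{eq:sbound}
2f\leq s^J_j\leq p-2-2f.
\end{equation}

\begin{lemma}\label{lem:digits}
Let $\un n\in\ZZ^f$ be nonzero, with $\alpha^{\un n}=1$.
\begin{enumerate}
\item If $1-p<n_j\leq p-1$ for all $j$, then $\un n=\un{p-1}$.
\item If $\un n\geq\un0$ and $\un n\neq\un{p-1}$, then $n_j\geq2p-2$ for some $j$.
\item If $0\leq n_j<p(f+2)$ for all $j$, then $n_j\geq p-f-2$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $pe_j-e_{j+1}$ span a sublattice of index $q-1$ of $\ZZ^f$, which is therefore the kernel of $\un n\mapsto\alpha^{\un n}$. So $n_j=pa_j-a_{j-1}$ for some nonzero $\un a\in\ZZ^f$. Looking at an index where $a_j$ is minimal or maximal, we get
\[\min_jn_j\leq(p-1)\min_ja_j,\qquad(p-1)\max_ja_j\leq\max_jn_j.\]
In (i) this gives $\un a\in\{0,1\}^f$, and $\un a$ is constant because no $n_j$ equals $p$. If $\un n\geq\un0$, then $\un a\geq\un0$, and $a_j=0$ would imply $a_{j-1}=0$; hence $\un a\geq\un1$. In (ii) we then have $\max_ja_j\geq2$. In (iii) we have $\max_ja_j\leq f+2$, since $p(f+2)\leq(p-1)(f+3)$. Both assertions follow.
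\end{proof}

\section{Induced representations}\label{sec:ps}

In this section, we record what we need about Serre weights and principal series.

Every Serre weight is a twist of some $(\un s)=\bigotimes_j(\Sym^{s_j}\FF^2)^{\mathrm{Fr}^j}$ with $\un0\leq\un s\leq\un{p-1}$. Its invariants under $N_0$ and under $\overline n(\OK)$ are lines, which we call the highest and the lowest line. The element $\diag([a],[a]^{-1})$ acts on them by $a^{\un s}$ and $a^{-\un s}$. The highest line maps isomorphically to the $\overline n(\OK)$-coinvariants. Expanding the action of $n([a])$ in powers of $a$ shows that $Y_j$ acts as minus the raising operator of the $j$-th tensor factor. So $\un Y^{\un k}$ is nonzero on the lowest line if $\un0\leq\un k\leq\un s$.

Let $I^-=FIF^{-1}\subseteq K_0$ be the lower Iwahori subgroup.

\begin{lemma}\label{lem:nonzero}
If $0\neq v\in\pi^{I_1}$ has character $\chi_{\un t^J}$, then $\un Y^{\un{f+1}}Fv\neq0$.
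\end{lemma}

\begin{proof}
The group $I^-$ acts on $Fv$ by a character. In an irreducible quotient of $\FF[K_0]Fv$, the image of $Fv$ therefore spans the lowest line. This quotient is a twist of $(\un{p-1}-\un s^J)$, and $p-1-s^J_j\geq f+1$ by \eqref{eq:sbound}.
\end{proof}

For a representation $W$ of $I/K_1$, let $FW=\{Fx:x\in W\}$ be the representation of $I^-$ given by $g\cdot Fx=F(F^{-1}gF)x$, and put
\[\cI(W)=\FF[K_0]\otimes_{\FF[I^-]}FW.\]
The functor $\cI$ is exact. From $K_0=N_0I^-\sqcup wI^-$ we get a decomposition of $HN_0$-representations
\begin{equation}\label{eq:bruhat}
\cI(W)=\big(\FF\ddbra{N_0}\otimes_{\FF\ddbra{N_0^p}}FW\big)\oplus(w\otimes FW).
\end{equation}
In the first summand we have $Y_j^p\otimes Fx=1\otimes FY_{j+1}x$ by \eqref{eq:YF}. The second summand is fixed by $N_0$, because $n(x)wF=wF\overline n(px)$.

Let $\chi'$ be the character $\diag([a],[d])\mapsto a^{\un b}\eta'(ad)$, with $\un0\leq\un b\leq\un{p-1}$. Then $\cI(\chi')$ is a principal series of $\GL_2(\Fq)$. By \cite[Lemma~2.2]{BP12}, each of its constituents has the form
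\begin{equation}\label{eq:JH}
(\un s')\otimes{\det}^{\sum_{j\in S}(p-1-s'_j)p^j}\otimes(\eta'\circ\det)
\end{equation}
for some $S\subseteq\cJ$, where $s'_j=b_j-\delta_{j-1\in S}$ for $j\notin S$ and $s'_j=p-2-b_j+\delta_{j-1\in S}$ for $j\in S$.

\begin{lemma}\label{lem:ps}
Let $\chi$ be a character sending $\diag([a],[a]^{-1})$ to $a^{\un s}$, with $\un0\leq\un s\leq\un{p-2}$. Let $C$ be a direct sum of copies of $\chi$, and $\tau$ an irreducible subrepresentation of $\cI(C)$.
\begin{enumerate}
\item The highest line of $\tau$ has character $\chi$. It is spanned by a vector $\un Y^{\un{p-1}}\otimes Fc+w\otimes Fc'$ with $c,c'\in C$ and $c\neq0$.
\item If $\tau$ is a constituent of $\cI(\chi')$, then $\chi'=\chi\prod_{j\in S}\alpha_j^{p-1-s_j}$ for some $S\subseteq\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Frobenius reciprocity gives a nonzero $I^-$-equivariant map $\tau\to FC$, whence the first assertion. By \eqref{eq:bruhat}, every $N_0$-invariant vector of $\cI(C)$ is of the form $\un Y^{\un{p-1}}\otimes Fc+w\otimes Fc'$. A nonzero vector $w\otimes Fc'$ generates a representation of dimension $q+1>\dim\tau$, so $c\neq0$.

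(ii). Comparing (i) with \eqref{eq:JH} gives $\chi'=\chi\prod_{j\in S}\alpha_j^{p-1-s'_j}$ and $\alpha^{\un s'-\un s}=1$. By Lemma \ref{lem:digits}(i), either $\un s'=\un s$ or $\un s'=\un{p-1}$. In the second case $\chi'=\chi$, and we take $S=\emptyset$.
\end{proof}

\section{The degree function}\label{sec:degree}

In this section, we draw the consequences of condition (ii). Lemma \ref{lem:gr} is essentially \cite[Cor.~5.3.5]{BHHMS1} and \cite[Thm.~3.3.2.1]{BHHMS2}, and Lemma \ref{lem:degF} is \cite[Lemma~B.1(iii)]{Wan24}. We include the proofs.

By \cite[Thm.~5.3.4]{BHHMS1} (see also \cite[\S3.1]{BHHMS2}), the classes $y_j,z_j$ of $Y_j,Z_j$ span $\fm/\fm^2$ and generate the graded ring $\gr\Lambda$. Generators with different indices commute, and the elements $[y_j,z_j]$ are central. We consider the mutually dual graded modules
\[\gr\pi^\vee=\bigoplus_{d\geq0}\fm^d\pi^\vee/\fm^{d+1}\pi^\vee,\qquad\gr\pi=\bigoplus_{d\geq0}\pi[\fm^{d+1}]/\pi[\fm^d].\]
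For $x\in\pi$, let $\deg x$ be the least $d\geq-1$ with $\fm^{d+1}x=0$. By \eqref{eq:I1}, the degree $0$ part of $\gr\pi^\vee$ is $\bigoplus_{\un t\in P}E_{\un t}$, where $E_{\un t}$ has dimension $m$ and character $\chi_{\un t}^{-1}$. It generates $\gr\pi^\vee$.

\begin{lemma}\label{lem:gr}
\begin{enumerate}
\item The ring $\gr\Lambda$ acts on $\gr\pi^\vee$ and on $\gr\pi$ through the commutative ring $\overline R=\FF[y_j,z_j:j\in\cJ]/(y_jz_j:j\in\cJ)$.
\item We have $y_jE_{\un t}=0$ if $\un t+e_j\in P$, and $z_jE_{\un t}=0$ if $\un t-e_j\in P$.
\item If $\deg x=d\geq0$, then $\un Y^{\un a}\un Z^{\un b}x\neq0$ for some $\un a,\un b\geq\un0$ with $\norm{\un a}+\norm{\un b}=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By condition (ii), no character $\chi_{\un t}^{-1}$ with $\un t\in P$ occurs in degree $1$ or $2$ of $\gr\pi^\vee$. This proves (ii), and shows that $y_jz_j$ and $z_jy_j$ kill every $E_{\un t}$. The central element $[y_j,z_j]$ therefore kills $\gr\pi^\vee$, and (i) follows. In (iii), the class of $x$ in $\gr\pi$ is not killed by the degree $d$ part of $\overline R$, which is spanned by monomials.
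\end{proof}

\begin{lemma}\label{lem:degF}
For $0\neq x\in\pi$ we have $\deg Fx\leq p\deg x+(p-1)f$.
\end{lemma}

\begin{proof}
Choose $\un a,\un b$ for $Fx$ as in Lemma \ref{lem:gr}(iii), and write $\un a=p\un c+\un k$ with $\un0\leq\un k\leq\un{p-1}$. By \eqref{eq:YF},
\[0\neq\un Y^{\un a}\un Z^{\un b}Fx=\un Y^{\un k}F\prod_jY_{j+1}^{c_j}\prod_jZ_{j-1}^{pb_j}\,x.\]
So $\norm{\un c}+p\norm{\un b}\leq\deg x$, and $\norm{\un a}+\norm{\un b}\leq p\deg x+\norm{\un k}$.
\end{proof}

\begin{lemma}\label{lem:ZY}
For every $j$, the operator $Z_jY_j$ kills $\pi[\fm^{f+2}]$.
\end{lemma}

\begin{proof}
Suppose that $\un y^{\un a}\un z^{\un b}E_{\un t}\neq0$ with $\un t\in P_J$. By Lemma \ref{lem:gr}, for each $l$ we have $a_lb_l=0$; moreover $t_l=\max P_{J,l}$ if $a_l>0$, and $t_l=\min P_{J,l}$ if $b_l>0$. So $\un t+\un a-\un b$ is at distance $\norm{\un a}+\norm{\un b}$ from $P_J$ for the norm $\norm{\cdot}$. By duality, an eigenvector of degree $d\geq0$ in $\pi$ has character $\chi_{\un u}$ for some $\un u$ at distance exactly $d$ from some box $P_J$.

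Now let $x$ be an eigenvector of degree $d\leq f+1$, and suppose that $x'=Z_jY_jx\neq0$. Then $x'$ has the same character as $x$, and its degree $d'$ is at most $d-3$ by Lemma \ref{lem:gr}(i). Choose $(\un u,J)$ and $(\un u',J')$ for $x$ and $x'$ as above. Since $d+d'\leq2f-1$, we have $|u_l-u'_l|\leq r_l+2f+1<p-1$ for all $l$. Lemma \ref{lem:digits}(i) gives $\un u=\un u'$, and \eqref{eq:apart} gives $J=J'$. Hence $d=d'$, a contradiction.
\end{proof}

\section{On certain vectors in \texorpdfstring{$D_0(\rhobar)$}{D0}}\label{sec:seed}

In this section, we produce the vectors from which the iteration starts. The main result is Proposition \ref{prop:seed}. Closely related vectors appear in \cite[\S3.2]{BHHMS2} and \cite[Prop.~4.2]{Wan24}, and similar embeddings of $I$-representations are used in \cite[\S2]{BHHMS4}.

Let $\Omega$ be an injective envelope of $\bigoplus_{\sigma\in W(\rhobar)}\sigma$ as a representation of $\GL_2(\Fq)$. By definition (\cite[Prop.~13.1]{BP12}), $D_0(\rhobar)$ is the largest subrepresentation of $\Omega$ in which every $\sigma\in W(\rhobar)$ has multiplicity one. Consequently all irreducible subrepresentations of $\Omega/D_0(\rhobar)$ belong to $W(\rhobar)$.

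\begin{lemma}\label{lem:ext}
If a character $\chi$ does not occur in $D_0(\rhobar)^{I_1}$, then $\Ext^1_{I/K_1}(\chi,D_0(\rhobar))=0$.
\end{lemma}

\begin{proof}
Suppose that this group is nonzero, and let $V=\Ind_I^{K_0}\chi$. By Shapiro's lemma and the injectivity of $\Omega$, there is a nonzero map $V\to\Omega/D_0(\rhobar)$. So $V$ has a constituent in $W(\rhobar)$. Let $Q$ be a quotient of $V$ of minimal length with such a constituent. Then $\soc Q$ is irreducible and lies in $W(\rhobar)$, while $Q/\soc Q$ has no constituent in $W(\rhobar)$. Embed $Q$ in $\Omega$. Its image in $\Omega/D_0(\rhobar)$ is a quotient of $Q/\soc Q$, hence is zero. Thus there is a nonzero map $V\to D_0(\rhobar)$, and $\chi$ occurs in $D_0(\rhobar)^{I_1}$.
\end{proof}

\begin{proposition}\label{prop:seed}
Let $v\in D_0(\rhobar)^{I_1}$ have character $\chi_{\un t^J}$. There is $u\in D_0(\rhobar)$ such that $Y_0u=\cdots=Y_{f-1}u$ and $Y_0^{2f}u=v$.
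\end{proposition}

\begin{proof}
Let $W$ have a basis $x_{\un i}$ indexed by the $\un i\geq\un0$ with $\norm{\un i}\leq2f$. Let $H$ act on $x_{\un i}$ by $\chi_{\un t^J+\un i}$, and put $Y_jx_{\un i}=x_{\un i-e_j}$, read as $0$ if $i_j=0$. As $2f<p$, this defines a representation of $I/K_1$. If no $\chi_{\un t^J+\un i}$ with $\un i\neq\un0$ occurs in $D_0(\rhobar)^{I_1}$, then $\Ext^1_{I/K_1}(W/\FF x_{\un0},D_0(\rhobar))=0$ by Lemma \ref{lem:ext}. So $x_{\un0}\mapsto v$ extends to $W$, and we take for $u$ the image of $\sum_{\norm{\un i}=2f}x_{\un i}$.

Suppose instead that $\chi_{\un t^J+\un i}=\chi_{\un t}$ with $\un i\neq\un0$ and $\un t\in P$. We have $\un t^J+\un i\notin P$, by \eqref{eq:apart} and the maximality of $\un t^J$. Moreover
\[1-p<-r_j-2\leq t^J_j+i_j-t_j\leq r_j+2+2f\leq p-1.\]
By Lemma \ref{lem:digits}(i), the last two inequalities are equalities for all $j$. This forces $f=1$, $r_0=p-5$ and $t^J_0=r_0+1$, so $J=J_{\rhobar}=\{0\}$ and $\rhobar$ is split. Then $v$ lies in the highest line of the second Serre weight of $\rhobar$, a twist of $\Sym^{p-3-r_0}\FF^2=\Sym^2\FF^2$. We take $u$ in its lowest line.
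\end{proof}

\section{The relations between translates}\label{sec:relations}

In this section, we prove the bound on relations announced in Step 2. Consider the representations of $I/K_1$
\[U=\pi^{K_1}\cap\pi[\fm^{f+1}],\qquad U^\circ=\{x\in U:\un Y^{\un1}x=0\}.\]

\begin{proposition}\label{prop:relations}
The kernel $\cN$ of the map $\cI(U)\to\pi$, $g\otimes Fx\mapsto gFx$, is contained in $\cI(U^\circ)$.
\end{proposition}

We first examine the eigenvectors of $U$ whose characters arise from Lemma \ref{lem:ps}(ii).

\begin{lemma}\label{lem:weights}
Let $J\subseteq\cJ$, $\chi=\chi_{\un t^J+\un1}$ and $\un s=\un s^J-\un2$. Let $0\neq x\in U$ be an eigenvector with character $\chi'$.
\begin{enumerate}
\item If $\chi'=\chi$, then $\un Y^{\un1}x\neq0$, and $Y_j^2x=0$ for all $j$.
\item If $\chi'=\chi\prod_{j\in S}\alpha_j^{p-1-s_j}$ and $\chi'\neq\chi$, then $S\neq\cJ$, and $Y_jx=0$ for all $j\in S$.
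\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $S=\emptyset$. By \eqref{eq:sJ},
\[p-1-s_j=p\delta_{j+1\notin J}+1-r_j+2t^J_j+\delta_{j\in J}.\]
Put $\kappa_j=\delta_{j-1\in S}\,\delta_{j\notin J}$. Using $\alpha_j^p=\alpha_{j+1}$, we find $\chi'=\chi_{\un u}$, where $u_j=t^J_j+1-\kappa_j$ for $j\notin S$, and for $j\in S$
\begin{equation}\label{eq:u}
u_j=r_j-t^J_j-\delta_{j\in J}-\kappa_j=
\begin{cases}
r_j-\kappa_j&\text{if }j+1\notin J,\\
-1-\kappa_j-\delta_{j\in J\cap J_{\rhobar}}&\text{if }j+1\in J.
\end{cases}
\end{equation}
In particular $-2\leq u_j\leq r_j+2$ for all $j$.

Call $\un i\geq\un0$ \emph{extremal} if it is maximal subject to $\un Y^{\un i}x\neq0$. Every $\un k$ with $\un Y^{\un k}x\neq0$ lies below an extremal index. Let $\un i$ be extremal. Then $\norm{\un i}\leq f$ and $\un Y^{\un i}x\in\pi^{I_1}$, so $\chi_{\un u-\un i}=\chi_{\un t}$ for some $\un t\in P$. We have
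\[1-p<-r_j-3\leq t_j-u_j+i_j\leq r_j+3+f\leq p-f.\]
If $\un u-\un i\neq\un t$, then Lemma \ref{lem:digits}(i) forces $f=1$, $r_0=p-5$ and $u_0=-2$. This means that $S=J=J_{\rhobar}=\{0\}$ and $s_0=0$. Then $S\neq\emptyset$ and $\chi'=\chi$, which is the case in neither (i) nor (ii). We conclude that
\[\un u-\un i\in P\quad\text{for every extremal }\un i.\]

(i). Here $\un t^J+\un1-\un i$ lies in $P$, hence in $P_J$ by \eqref{eq:apart}. The maximality of $\un t^J$ gives $\un i\geq\un1$. As $\norm{\un i}\leq f$, the only extremal index is $\un1$.

(ii). Let $j\in S$. Then $u_j\in\{-2,-1,r_j-1,r_j\}$, whereas $u_j-i_j\in\{-1,0,r_j,r_j+1\}$ and $0\leq i_j\leq f<r_j-1$. So $i_j=0$ and $u_j\in\{-1,r_j\}$. Since this holds for every extremal $\un i$, we get $Y_jx=0$. If $S=\cJ$, then \eqref{eq:u} shows first that all $\kappa_j$ vanish, so that $J=\cJ$, and then that $J_{\rhobar}=\emptyset$ and $\un u-\un i=-\un1$. But $-\un1\notin P$ when $J_{\rhobar}=\emptyset$.
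\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relations}]
The group $I_1$ acts trivially on $U/U^\circ$, and $\un Y^{\un1}$ embeds this space in $\pi^{I_1}$. By Lemma \ref{lem:gr}(ii) we have $\un y^{\un1}E_{\un t}=0$ unless $\un t$ is one of the $\un t^J$, so only the characters $\chi_{\un t^J}$ occur in the image. Thus $U/U^\circ=\bigoplus_JC_J$, where $C_J$ is a sum of copies of $\chi_{\un t^J+\un1}$.

Suppose that the image of $\cN$ in some $\cI(C_J)$ is nonzero, and let $\tau$ be an irreducible subrepresentation of this image. Define $\chi$ and $\un s$ as in Lemma \ref{lem:weights}. By \eqref{eq:sbound}, Lemma \ref{lem:ps} applies to them. Let $U'\subseteq U$ be the subrepresentation generated by the eigenvectors with characters $\chi\prod_{j\in S}\alpha_j^{p-1-s_j}$, $S\subseteq\cJ$. By Lemma \ref{lem:ps}(ii), $\tau$ is not a constituent of $\cI(U/U')$. So $\tau$ already lies in the image of $\cN\cap\cI(U')$. We lift the vector of Lemma \ref{lem:ps}(i) to an eigenvector $\xi\in\cN\cap\cI(U')$ with character $\chi$. By \eqref{eq:bruhat} we can write
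\[\xi=1\otimes Fx_0+\un Y^{\un{p-1}}\otimes Fx_1+\xi',\]
where $x_0,x_1\in U$ have character $\chi$, and $\xi'$ is a sum of nonzero terms of three kinds:
\begin{enumerate}[label=(\alph*)]
\item $w\otimes Fx$;
\item $\un Y^{\un k}\otimes Fx$, where $x$ has character $\chi$, $\alpha^{\un k}=1$ and $\un k\neq\un0,\un{p-1}$;
\item $\un Y^{\un k}\otimes Fx$, where $x$ has character $\chi'=\chi\prod_{j\in S}\alpha_j^{p-1-s_j}\neq\chi$ and $\alpha^{\un k}\chi'=\chi$.
\end{enumerate}

\medskip

\noindent\textbf{Claim.} We have $\un Y^{\un{f+2}}\xi'=0$.

\medskip

The terms (a) are fixed by $N_0$. In a term (b), some $k_j$ is at least $2p-2$ by Lemma \ref{lem:digits}(ii), and $Y_j^{2p}\otimes Fx=1\otimes FY_{j+1}^2x=0$ by Lemma \ref{lem:weights}(i).

In a term (c) we have $\emptyset\neq S\neq\cJ$ by Lemma \ref{lem:weights}(ii), so we can choose $l\notin S$ with $l+1\in S$. The same lemma gives $Y_l^p\otimes Fx=1\otimes FY_{l+1}x=0$. As the term is nonzero and $x\in\pi[\fm^{f+1}]$, we have $k_j<p(f+1)$ for all $j$. Lemma \ref{lem:digits}(iii), applied to $\un n=\un k+\sum_{j\in S}(p-1-s_j)e_j$, now gives $k_l=n_l\geq p-f-2$. So $Y_l^{f+2}$ kills the term, and the claim is proved.

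\medskip

The terms (b) and (c) map to zero in $\cI(C_J)$. By the choice of $\xi$, it follows that $x_0\in U^\circ$ and $x_1\notin U^\circ$. Hence $x_0=0$ by Lemma \ref{lem:weights}(i), and $v=\un Y^{\un1}x_1$ is a nonzero vector of $\pi^{I_1}$ with character $\chi_{\un t^J}$. By the claim, $\cN$ contains
\[\un Y^{\un{f+2}}\xi=\un Y^{\un{f+1}}\,\un Y^{\un p}\otimes Fx_1=\un Y^{\un{f+1}}\otimes Fv.\]
This contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\section{Blocks in \texorpdfstring{$\pi$}{pi}}\label{sec:blocks}

In this section, we show that blocks can be made arbitrarily high. The main result is Proposition \ref{prop:growth}.

Put
\[M=\{x\in\pi:Y_0x=\cdots=Y_{f-1}x\},\qquad M_n=M\cap\pi[\fm^n].\]
These spaces are stable under $N_0$, and we write $X$ for the common action of the $Y_j$ on them. We also put
\[\Psi=\prod_{j=1}^{f-1}(Y_j-Y_0)^{p-1}\cdot F.\]
The pair $(M,\Psi)$ is a variant of the module with Hecke operator that defines Breuil's functor to $(\varphi,\Gamma)$-modules (\cite{Bre15}, \cite[\S3.2]{BHHMS2}).

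For $x\in M$, let $\len x$ be the least $\ell\geq0$ with $X^\ell x=0$. We call $\Delta(x)=\deg x+1-\len x\geq0$ the \emph{defect} of $x$. Part (iii) of the next lemma adapts an observation of \cite[Lemma~B.2(ii)]{Wan24}.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item We have $\Psi(M_n)\subseteq M_{pn}$, and $X^p\Psi=\Psi X$ on $M$.
\item We have $XM_{f+2}\subseteq U$.
\item For $x\in M$ we have $\Delta(Xx)\leq\max\{\Delta(x)-1,0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For $x\in M$, \eqref{eq:YF} gives $(Y_j-Y_0)^pFx=F(Y_{j+1}-Y_1)x=0$. So $\Psi x\in M$. It also gives $X^p\Psi x=\Psi Xx$. If $x\in M_n$ and $\Psi x\neq0$, then Lemma \ref{lem:degF} yields
\[\deg\Psi x\leq p(n-1)+(p-1)f-(p-1)(f-1)=pn-1.\]

(ii). The space $XM_{f+2}$ lies in $\pi[\fm^{f+1}]$, so it is killed by every $Y_j^p$. It equals $Y_jM_{f+2}$ for each $j$, so it is killed by every $Z_j$, by Lemma \ref{lem:ZY}. It is thus fixed by $n(p\OK)$, $\overline n(p\OK)$ and $\cZ$. Being stable under $N_0$, it is also fixed by
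\[n(-1)\,\overline n(c)\,n(1)=\smat{1-c&-c\\c&1+c}\in n(p\OK)\,\diag\big((1+c)^{-1},1+c\big)\,\overline n(p\OK)\]
for all $c\in p\OK$. Since $p$ is odd, these elements together generate $K_1$.

(iii). We may assume $x\neq0$. The operator $X$ lowers the length by exactly $1$ and the degree by at least $1$, so $\Delta(Xx)\leq\Delta(x)$. Suppose that $\Delta(Xx)=\Delta(x)>0$, and let $d=\deg x$. Then $d\geq1$, $X^dx=0$ and $\deg Xx=d-1$. By Lemma \ref{lem:gr}(iii) we have $\un Y^{\un a}\un Z^{\un b}Xx\neq0$ for some $\un a,\un b$ with $\norm{\un a}+\norm{\un b}=d-1$. As $X^dx=0$, some $b_j$ is positive. But then $\un Y^{\un a}\un Z^{\un b}Y_j\in\fm^d$ has class $0$ in the degree $d$ part of $\overline R$, so it kills $x$. Since $Y_jx=Xx$, this is a contradiction.
\end{proof}

\begin{definition}
A \emph{block} of height $L$ and rank $\nu$ is an $\FF[X]$-submodule of $M_L$ isomorphic to $(\FF[X]/(X^L))^\nu$.
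\end{definition}

\begin{proposition}\label{prop:growth}
If there is a block of height $L\geq2f+1$ and rank $\nu$, then there is a block of height $p(L-2f)$ and rank $\nu$. Consequently there are blocks of rank $2^fm$ and of arbitrarily large height.
\end{proposition}

\begin{proof}
Let $V$ be the given block, and let $\widetilde V=\bigoplus_{k=0}^{p-1}X^k\otimes V$ be its base change along $X\mapsto X^p$. It is free of rank $\nu$ over $\FF[X]/(X^{pL})$. By Lemma \ref{lem:M}(i) there is an $\FF[X]$-linear map
\[\widetilde\Psi:\widetilde V\longrightarrow M_{pL},\qquad\sum_kX^k\otimes x_k\longmapsto\sum_kX^k\Psi x_k.\]

We claim that $X^{pf}$ kills its kernel. If not, we multiply a suitable element of the kernel by a power of $X^p$, and obtain a relation $\sum_kX^k\Psi x_k=0$ in which all $X^{f+1}x_k$ vanish but some $X^fx_k$ does not. Since $V$ is a block and $L\geq f+2$, we have
\[x_k\in X^{L-f-1}V\subseteq XM_{f+2}\subseteq U\]
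by Lemma \ref{lem:M}(ii). So $\sum_kY_0^k\prod_{j\geq1}(Y_j-Y_0)^{p-1}\otimes Fx_k$ lies in $\cN$, hence in $\cI(U^\circ)$ by Proposition \ref{prop:relations}. The elements $Y_0^k\prod_{j\geq1}(Y_j-Y_0)^{p-1}$, $0\leq k\leq p-1$, are part of a basis of $\FF\ddbra{N_0}$ over $\FF\ddbra{N_0^p}$. Therefore every $x_k$ lies in $U^\circ$, that is, $X^fx_k=0$. This contradiction proves the claim.

The image of $\widetilde\Psi$ is thus generated by $\nu$ elements and surjects onto $(\FF[X]/(X^{pL-pf}))^\nu$. So it is a direct sum $\bigoplus_{i=1}^\nu\FF[X]u_i$ with $\ell_i=\len u_i\geq pL-pf$. As $u_i\in M_{pL}$, we have $\Delta(u_i)\leq pf$. Put $L'=p(L-2f)$ and $u'_i=X^{\ell_i-L'}u_i$. Then $u'_i$ has length $L'$. Its defect is $0$ by Lemma \ref{lem:M}(iii), because $\ell_i-L'\geq pf$. Hence $u'_i\in M_{L'}$, and $\bigoplus_i\FF[X]u'_i$ is a block of height $L'$ and rank $\nu$.

For the last assertion, apply Proposition \ref{prop:seed} to every $J$ and to each of the $m$ summands of $\pi^{K_1}$. We get $2^fm$ vectors $u\in M\cap\pi^{K_1}$ such that the $X^{2f}u$ are linearly independent and fixed by $I_1$. They lie in $M_{2f+1}$ because $I_1=N_0K_1$. So they generate a block of height $2f+1$ and rank $2^fm$. We can now iterate, since $L'-L=(p-1)(L-2f)-2f>0$ for $L\geq2f+1$.
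\end{proof}

\section{The module \texorpdfstring{$D_A(\pi)$}{DA(pi)}}\label{sec:DA}

In this section, we prove Theorem \ref{thm:etale} and then Theorem \ref{thm:main}.

We use decreasing filtrations. Thus $D_A(\pi)$ is the completion of $\pi^\vee[1/\un Y^{\un1}]$ for the filtration $\Fil^n=\bigcup_{k\gg0}\un Y^{-\un k}\fm^{n+kf}\pi^\vee$, and $\gamma\in\OK\x$ acts through $\diag(\gamma,1)$. We need the following facts from \cite[\S\S3.1.1--3.1.2]{BHHMS2}. They hold for every admissible smooth $\pi$ with a central character.
\begin{enumerate}[label=(D\arabic*)]
\item We have $\gr A=\FF[y_0^{\pm1},\ldots,y_{f-1}^{\pm1}]$ and $\gr D_A(\pi)=(\gr\pi^\vee)[1/(y_0\cdots y_{f-1})]$.
\item If $\pi$ is in $\cC$, then $D_A(\pi)$ is a finite projective module over the domain $A$ (\cite[Cor.~3.1.2.9]{BHHMS2}; it is even free by \cite[Rem.~2.6.2]{BHHMS3}).
\item The ring $A$ is free over $\varphi(A)$ with basis $n([\lambda])$, $\lambda\in\Fq$. The operator $\psi:\ell\mapsto\ell\circ F$ of $\pi^\vee$ extends to $D_A(\pi)$, and the map \eqref{eq:beta} is
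\[\beta(x)=\sum_{\lambda\in\Fq}n([\lambda])\otimes\psi\big(n(-[\lambda])x\big).\]
It is $A$-linear and commutes with $\OK\x$.
\end{enumerate}
We also use a standard consequence of the facts that $A$ is complete and $\gr A$ is noetherian. Let $D$ be a complete filtered $A$-module with $\gr D$ finitely generated. By successive approximation, every submodule $D'\subseteq D$ is generated by any lifts of homogeneous generators of $\gr D'$, and is closed.

The next proof is a form of Cartier descent. The idea of using automorphisms close to the identity to descend a submodule along Frobenius is familiar from the work of Ardakov, Wei and Zhang on Iwasawa algebras (\cite{AWZ08}).

\begin{proof}[Proof of Theorem \ref{thm:etale}]
Let $\pi$ be any object of $\cC$ and put $D=D_A(\pi)$. For $\mu\in\Fq\x$ let $\gamma_\mu=1+p[\mu]$. We first check that
\begin{equation}\label{eq:two}
(\gamma_\mu-1)\Fil^nD\subseteq\Fil^{n+2}D.
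\end{equation}
The element $\diag(\gamma_\mu,1)-1$ of $\fm$ commutes with $H$, whereas $H$ acts on $\fm/\fm^2$ by the nontrivial characters $\alpha_j^{\pm1}$. So this element lies in $\fm^2$. Moreover $\gamma_\mu(Y_j)=\sum_aa^{-p^j}n([a])\,n([a\mu])^p$ lies in $Y_j(1+\Fil^{p-1}A)$. These two facts give \eqref{eq:two}.

Identify $A\otimes_{\varphi,A}D=\bigoplus_{\lambda\in\Fq}n([\lambda])\otimes D$ with $D^q$, so that $\varphi(a)$ acts as $a$ on each summand. Then $\beta(D)$ is a submodule of $D^q$, hence is closed. It is stable under the operator
\[\Theta=\varphi(Y_0)^{-1}\sum_{\mu\in\Fq\x}\mu^{-1}\gamma_\mu.\]
We have $\gamma_\mu\big(n([\lambda])\otimes x\big)=n([\lambda])\otimes n([\lambda\mu])\gamma_\mu x$ and $\sum_\mu\mu^{-1}n([\lambda\mu])=\lambda Y_0$. So $\Theta$ preserves the summand indexed by $\lambda$, and acts on it by
\[\lambda+Y_0^{-1}\sum_{\mu\in\Fq\x}\mu^{-1}n([\lambda\mu])(\gamma_\mu-1).\]
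By \eqref{eq:two}, the second term raises the filtration by at least $1$. Hence $1-\Theta^{(q-1)p^k}$ converges, as $k\to\infty$, to the projection onto the summand $\lambda=0$. Applying this to $\beta(x)$, we see that $\beta(D)$ contains $1\otimes\psi(x)$ for every $x\in D$.

Now $\psi$ is surjective on $\pi^\vee$, because $F$ is invertible on $\pi$, and the image of $\pi^\vee$ generates $D$ by (D1). So $\beta$ is surjective. Its source and target are finite projective of the same rank, so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\nu=2^fm$. By Lemma \ref{lem:gr}, inverting the $y_j$ in $\gr\pi^\vee$ kills the action of the $z_j$, and kills $E_{\un t}$ unless $\un t$ is one of the $\un t^J$. By (D1), $\gr D_A(\pi)$ is therefore generated over $\gr A$ by $\nu$ homogeneous elements. So $\pi$ is in $\cC$ and $\rank_AD_A(\pi)\leq\nu$. The map $\beta$ is bijective by Theorem \ref{thm:etale}.

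For the lower bound, let $\FF\ddbra{N_0}$ act on $\FF\ddbra{X}$ through $Y_j\mapsto X$. For $L\geq1$, let $\Sigma_L$ be the set of $\FF\ddbra{N_0}$-linear surjections
\[\theta:\pi^\vee\longrightarrow(\FF[X]/(X^L))^\nu\]
that send $\fm^k\pi^\vee$ into $X^k(\FF[X]/(X^L))^\nu$ for all $k$. This set is finite, because $\pi^\vee/\fm^L\pi^\vee$ is finite. If $V$ is a block of height $L$ and rank $\nu$, then $V[X^k]=X^{L-k}V\subseteq\pi[\fm^k]$ for $0\leq k\leq L$. So the restriction map $\pi^\vee\to V^\vee$, together with a basis of $V^\vee$, defines an element of $\Sigma_L$.

Under reduction the $\Sigma_L$ form an inverse system of finite sets, and they are nonempty by Proposition \ref{prop:growth}. An element of the limit is an $\FF\ddbra{N_0}$-linear map $\theta:\pi^\vee\to\FF\ddbra{X}^\nu$ that respects the filtrations. It is surjective by Nakayama's lemma. By localization and completion, it extends to a surjection $D_A(\pi)\to\FF\dbra{X}^\nu$ that is linear over the homomorphism $A\to\FF\dbra{X}$, $Y_j\mapsto X$. By (D2), $\rank_AD_A(\pi)\geq\nu$.
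\end{proof}

\end{document}
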